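\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\newcommand{\shom}{\mathop{\mathcal H\!\mathit{om}}\nolimits}
\newcommand{\sext}{\mathop{\mathcal E\!\mathit{xt}}\nolimits}

\title[Perverse coherent modules without equivariant duality]{Perverse coherent modules over Lie algebroids without equivariant duality}
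\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dumanski's theorem on modules over a Harish-Chandra Lie algebroid with finitely many orbits: the perverse coherent t-structure exists, its heart has finite length, and its simple objects are indexed by irreducible bundles on the orbits. The proof computes no morphism spaces in the equivariant derived category, and it uses neither equivariant duality nor the IC-extension functor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Perverse coherent sheaves}
The perverse t-structure on coherent sheaves goes back to Deligne and was developed in \cite{Bez00, AB10}; see \cite{Kas04, Gab04, Vit09, Bon13} for related constructions. For a group action with finitely many orbits and a strictly monotone and strictly comonotone perversity, the heart has finite length. Its simple objects then give a basis in equivariant K-theory.

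In order to treat Poisson sheaves on symplectic singularities, Dumanski extended this result to Harish-Chandra Lie algebroids \cite[Theorem~3.16]{Dum25}. His proof follows \cite{Bez00, AB10}. It first realizes complexes with given support as direct images from a thickening. It proves the orthogonality axiom by passing to a limit over thickenings, and builds truncations with the help of equivariant duality. It then constructs the IC-extension functor from two auxiliary t-structures and a Serre quotient, and deduces from it the classification of simple objects and finite length. The recent version for dg-algebras \cite[\S2.1]{DK26} takes the same route to the simple objects.

\subsection{Main result}
We prove \cite[Theorem~3.16]{Dum25} without these steps; the statement is Theorem~\ref{thm:main}. The scheme may be singular, non-reduced or reducible, and the algebroid may be any quasi-coherent one.

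One hypothesis calls for a comment. The theorem assumes a dualizing object, which is defined through the inner $R\shom$ of equivariant complexes. In \cite{Dum25}, as in \cite{Bez00}, this functor is taken to become the usual $R\shom$ when the action is forgotten. We keep this convention. We use only one consequence of it, called $(\star)$ in Section~\ref{subsec:derived}, and we never use the dualizing object itself.

The convention cannot simply be dropped: in Section~\ref{subsec:counter} we give an algebroid for which it fails and the t-structure does not exist. On the other hand, $(\star)$ is automatic for Poisson sheaves on a conical symplectic singularity, graded or not (Section~\ref{subsec:poisson}).

\subsection{Outline of the argument}
There are four steps.

\begin{enumerate}[1)]
\item Once truncation triangles exist, orthogonality is formal. It suffices to know that the two halves of the t-structure have zero intersection (Lemma~\ref{lem:formal}). The octahedral argument is that of J\o rgensen and Kato \cite[Lemma~1.1]{JK12}, who state it for triangulated subcategories.

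\item We truncate a complex by repeatedly removing the socle of its first forbidden local cohomology group. Working upwards in the degree is Kashiwara's method for quasi-coherent complexes \cite[\S3]{Kas04}. Removing only socles keeps the complex coherent, and the process stops because the groups in question have finite length.

\item The same finiteness statement bounds chains of subobjects, so the heart has finite length. This comes before any description of its simple objects.

\item We construct one simple object for each irreducible bundle on an orbit, and check that their classes span the Grothendieck group. Hence there are no others. A similar generation argument is used in \cite{Bez00} in the opposite direction, to deduce finite length from the classification.
\end{enumerate}

Apart from basic facts on t-structures and local cohomology, we rely only on local duality over a regular local ring and on the extension property of reflexive sheaves.

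\subsection{Organization of the paper}
Section~\ref{sec:algebroids} fixes the setting. Section~\ref{sec:perverse} contains the proof and ends with the theorem. Section~\ref{sec:examples}, which the proof does not use, examines $(\star)$ in examples.

\section{Lie algebroids}\label{sec:algebroids}

\subsection{Modules and orbits}
Let $X$ be a scheme of finite type over $\bC$, and let $(G,\cL)$ be a Harish-Chandra Lie algebroid on $X$ with anchor $\rho$. Thus $\cL$ is a $G$-equivariant quasi-coherent Lie algebroid with a compatible morphism $\cO_X\otimes\g\to\cL$. A \textbf{module} is a $G$-equivariant quasi-coherent sheaf with an equivariant action of $\cL$, such that
\[
\ell(fm)=\rho(\ell)(f)\,m+f(\ell m),\qquad (f\ell)m=f(\ell m),
\]
and the two resulting actions of $\g$ agree. Coherent always means $\cO_X$-coherent. Kernels, cokernels, exterior powers, and the non-derived functors $u^*,u_*$ for a $G$-stable open embedding $u$ are computed on the underlying sheaves.

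We assume that $X$ is a disjoint union of finitely many $\cL$-orbits. These are smooth connected locally closed subvarieties to which $\rho(\cL)$ is tangent and whose tangent spaces it spans. An \textbf{orbit} is the union of the $G$-translates of an $\cL$-orbit; for connected $G$ it is just an $\cL$-orbit.

\begin{lem}\label{lem:stable}
Let $W\subset X$ be open, and let $I\subset\cO_W$ be an ideal stable under $\rho(\cL)$. For every $\cL$-orbit $S$, the set $S\cap W$ is contained in the zero set of $I$ or is disjoint from it.
\end{lem}

\begin{proof}
The image of $I$ in $\cO_{S\cap W}$ is stable under all vector fields. If it is nonzero, it has a nonzero germ at every closed point, and a suitable derivative of this germ is a unit.
\end{proof}

The lemma applies to the annihilator of a coherent module and to the ideal of an $\cL$-invariant closed subvariety. So supports of coherent modules and closures of orbits are unions of orbits. It also follows that the space $(X/\cL)^{\mathrm{top}}$ of \cite{Dum25} consists of the generic points of the $\cL$-orbits.

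We represent each orbit $S$ by a generic point $x$, and put $\dim x=\dim S$. The choice of $x$ will not matter, since all choices are $G$-conjugate. From now on $x$ and $y$ denote such points. We write $x<y$ if the orbit of $x$ lies in the boundary $\partial S=\ol S\setminus S$ of the orbit $S$ of $y$.

\subsection{Perversities}
Fix a strictly monotone and strictly comonotone perversity. This is an integer-valued function $p$ on the set of orbits such that
\begin{equation}\label{eq:perv}
0<p(x)-p(y)<\dim y-\dim x\qquad\text{whenever }x<y.
\end{equation}
In particular, the dimensions of adjacent orbits differ by at least $2$.

\begin{lem}\label{lem:bundle}
Let $j\colon S\to X$ be the inclusion of an orbit, and let $V$ be a coherent module on $S$. Then $V$ is a vector bundle, it has finite length as a module, and its non-derived direct image $j_*V$ is a coherent module on $X$.
\end{lem}

\begin{proof}
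The support of each module $\Lambda^rV$ is $S$ or empty. So the fibers of $V$ have constant dimension, and $V$ is locally free. The same holds for its subquotients, so the rank bounds the length.

The map $j$ factors through the normalization of $\ol S$, which is finite over $X$ and contains $S$ with complement of codimension at least $2$. A reflexive sheaf on a normal variety is the direct image of its restriction to such an open set \cite[Proposition~1.6]{Har80}. Hence the direct image of $V$ to the normalization is the double dual of any coherent extension of $V$, and is coherent.
\end{proof}

This way of extending modules from an orbit is also used in \cite[Lemma~3.10]{Dum25}.

\subsection{The derived category}\label{subsec:derived}
Let $D=D^b_{\mathrm{coh}}\mathrm{Qcoh}^{(G,\cL)}(X)$ be the bounded derived category of modules with coherent cohomology, and let $K^{(G,\cL)}(X)$ be its Grothendieck group. Stalks and local cohomology are taken on the underlying complex of sheaves. Thus $F_x=\mathbf i_x^*F$ is the stalk of $F$, and $H^n_x(F)=H^n(\mathbf i_x^!F)$ is the local cohomology of $F_x$ at the maximal ideal of $\cO_x$. Put
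\begin{equation}\label{eq:def}
\begin{aligned}
D^{p,\le k}&=\{F\in D: H^n(F_x)=0\text{ for all $x$ and all }n>p(x)+k\},\\
D^{p,\ge k}&=\{F\in D: H^n_x(F)=0\text{ for all $x$ and all }n<p(x)+k\}.
\end{aligned}
\end{equation}

Let $Z$ be the reduced closure of an orbit, and let $F\in D$ have $R\Gamma_ZF\neq0$. Let $m$ be the least degree in which the local cohomology sheaf $N=\mathcal H^m_Z(F)$ is nonzero. Since $R\shom(\cO_Z,F)=R\shom(\cO_Z,R\Gamma_ZF)$, the lowest cohomology sheaf of this complex is
\begin{equation}\label{eq:T}
T=\sext^m(\cO_Z,F)=\shom(\cO_Z,N)\subset N.
\end{equation}
It is coherent and nonzero, and there is a canonical morphism $T[-m]\to N[-m]\to F$ of complexes of sheaves.

A \textbf{dualizing object} is an $\omega\in D$ such that $F\to R\shom(R\shom(F,\omega),\omega)$ is an isomorphism for all $F\in D$. As in \cite[\S2]{Bez00} and \cite[\S\S2.7, 2.8, 3.1]{Dum25}, it is understood here that $R\shom$ is defined on complexes of modules and lifts the usual functor. Truncating the morphism $R\shom(\cO_Z,F)\to R\shom(\cO_X,F)=F$ in degree $m$ then gives:
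\begin{enumerate}
\item[$(\star)$] For all $Z$ and $F$ as above, the sheaf $T$ is a module, and $T[-m]\to F$ lifts to a morphism in $D$.
\end{enumerate}
This is all that Section~\ref{sec:perverse} uses of the hypothesis on the dualizing object.

\section{Perverse coherent modules}\label{sec:perverse}

\subsection{Preparatory lemmata}

\begin{lem}\label{lem:finite}
Let $F\in D$.
\begin{enumerate}[a)]
\item If $H^n(F_x)$ has infinite length, then $H^n(F_y)\ne0$ for some $y>x$.
\item If no $y>x$ lies in $\supp F$, then $H^n_x(F)=H^n(F_x)$ for all $n$, and these $\cO_x$-modules have finite length.
\item If $H^n_x(F)$ has infinite length, then $H^{n-c}_y(F)\ne0$ for some $y>x$, where $c=\dim y-\dim x$.
\end{enumerate}
\end{lem}

\begin{proof}
In a), the point $x$ is not a generic point of $\supp H^n(F)$, which is a union of orbits. Part b) follows from a), because local cohomology does not change a complex with cohomology of finite length.

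For c), embed an affine neighborhood $W$ of $x$ as a closed subscheme of $\mathbb A^d=\operatorname{Spec}R$, and view $F|_W$ as a complex of $R$-modules. Local duality \cite[Theorem~V.6.2]{Har66} says that, for every point $z\in W$, the module $H^i_z(F)$ is the Matlis dual of $\Ext_R^{d-\dim z-i}(F,R)_z$. Put $E=\Ext_R^{d-\dim x-n}(F,R)$, a finitely generated $\cO(W)$-module. Then $E_x$ has infinite length. Hence the generic point $y$ of a component of $\supp E$ through $x$ differs from $x$, and $H^{n-c}_y(F)\neq0$.

It remains to see that $y$ is the generic point of an orbit. Let $\ell\in\cL(W)$, and lift $\rho(\ell)$ to a derivation $\delta$ of $R$. Letting $t$ act by $\ell$ makes $F$ a complex over the skew polynomial ring $R[t;\delta]$. A free resolution $P$ over this ring is also free over $R$. The operator $\phi\mapsto\delta\circ\phi-\phi\circ t$ on $\Hom_R(P,R)$ commutes with the differential and satisfies the Leibniz rule. So the annihilator of $E$ is $\delta$-stable, and Lemma~\ref{lem:stable} applies.
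\end{proof}

\begin{cor}\label{cor:zero}
Let $U$ be an open union of orbits. Suppose that $A\in D^{p,\le-1}$ satisfies the conditions defining $D^{p,\ge0}$ at all $x\in U$. Then $A|_U=0$. In particular, $D^{p,\le-1}\cap D^{p,\ge0}=0$.
\end{cor}

\begin{proof}
Otherwise let $x$ be maximal in $U\cap\supp A$. By Lemma~\ref{lem:finite}b), $H^n(A_x)$ vanishes both for $n\ge p(x)$ and for $n<p(x)$, which is absurd.
\end{proof}

We write $\cU*\cV$ for the class of objects $F$ that fit into a distinguished triangle $A\to F\to B$ with $A\in\cU$ and $B\in\cV$. This operation is associative \cite[Lemme~1.3.10]{BBD82}.

\begin{lem}\label{lem:formal}
Let $\cU,\cV$ be strictly full subcategories of $D$, closed under extensions, with $\cU[1]\subset\cU$. If $\cU\cap\cV=0$ and $\cU*\cV=D$, then $\Hom(\cU,\cV)=0$.
\end{lem}

\begin{proof}
Let $f\colon A\to B$ be a morphism with $A\in\cU$ and $B\in\cV$. Choose distinguished triangles
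\[
C\xrightarrow{g}A\xrightarrow{f}B,\qquad A'\xrightarrow{h}C\to B',\qquad A'\in\cU,\ B'\in\cV.
\]
The cone of $gh$ is an extension of $A'[1]$ by $A$, so it lies in $\cU$. By the octahedral axiom it is also an extension of $B$ by $B'$, so it lies in $\cV$. Hence $gh$ is an isomorphism. Since $fgh=0$, we get $f=0$.
\end{proof}

\subsection{The perverse t-structure}

\begin{prop}\label{prop:t}
The pair $(D^{p,\le0},D^{p,\ge0})$ is a bounded t-structure on $D$.
\end{prop}

\begin{proof}
Put $\cU=D^{p,\le0}$ and $\cV=D^{p,\ge1}$. Closure under extensions and the appropriate shifts is clear from \eqref{eq:def}, and so is boundedness. By Corollary~\ref{cor:zero} and Lemma~\ref{lem:formal}, we only have to show that every $F\in D$ lies in $\cU*\cV$.

Order the pairs $(n,x)$ with $n\le p(x)$ first by $n$, and then by a fixed enumeration of the orbits in non-increasing order of dimension. Each pair is followed by finitely many others. Call such a pair a \emph{defect} of $F$ if $H^n_x(F)\ne0$. If there is no defect, then $F\in\cV$. Otherwise let $(n,x)$ be the first one.

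The module $H^n_x(F)$ has finite length. Indeed, if not, Lemma~\ref{lem:finite}c) gives an earlier defect $(n-c,y)$, because $n-c\le p(x)-c\le p(y)$. We argue by descending induction on the first defect, and then by induction on this length.

Let $Z$ be the closure of the orbit of $x$, and take $m$, $N$, $T$ as in \eqref{eq:T}. For $y\in Z$ we have $\mathbf i_y^!F=\mathbf i_y^!R\Gamma_ZF$, so
\begin{equation}\label{eq:low}
H^i_y(F)=0\ \text{ for }i<m,\qquad H^m_y(F)=H^0_y(N)\supset H^0_y(T).
\end{equation}
Taking $y=x$ shows that $m\le n$. If $y$ is a generic point of $\supp T$, then $H^m_y(F)\ne0$ and $m\le p(x)\le p(y)$, so $(m,y)$ is a defect. Hence $m=n$. In particular, $T_x$ is the socle of $N_x=H^n_x(F)$, and is nonzero.

By $(\star)$ there is a distinguished triangle $T[-n]\to F\to F'$ in $D$. We have $T[-n]\in\cU$, because $p\ge n$ on $Z$. Outside $Z$ the complexes $F$ and $F'$ agree. For $y\in Z$, the long exact sequence and \eqref{eq:low} give
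\[
H^i_y(F')=0\ \text{ for }i<n,\qquad H^n_x(F')=H^n_x(F)/T_x.
\]
No orbit that precedes $x$ in the enumeration lies in $Z$. So $F'$ has no defect before $(n,x)$, and the length at $(n,x)$ has dropped. By induction $F'\in\cU*\cV$, and therefore $F\in\cU*\cU*\cV=\cU*\cV$.
\end{proof}

We denote the heart by $\cP$. Its objects are the \textbf{perverse coherent sheaves}.

\subsection{Finite length}

\begin{prop}\label{prop:length}
The category $\cP$ is Artinian and Noetherian.
\end{prop}

\begin{proof}
On $\cP$, the functor $P\mapsto H^{p(x)}(P_x)$ is right exact and the functor $P\mapsto H^{p(x)}_x(P)$ is left exact. Both take values in modules of finite length, by Lemma~\ref{lem:finite}a),\,c) and the two strict inequalities in \eqref{eq:perv}. If no $y>x$ lies in $\supp P$, then $P_x$ is concentrated in degree $p(x)$ and the two functors agree, by Lemma~\ref{lem:finite}b). Their length $\lambda(P)$ is additive on short exact sequences of such objects, and is positive when $x\in\supp P$.

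Suppose that $P_1,P_2,\dots$ is an infinite strictly descending or strictly ascending chain of subobjects of $P$. Choose $x$ maximal among the orbits that lie in the support of infinitely many successive quotients. After discarding finitely many terms, no $y>x$ lies in the support of any successive quotient. Then $\lambda(P_1/P_k)\to\infty$ in the descending case, and $\lambda(P_k/P_1)\to\infty$ in the ascending case. But in these two cases we have, respectively,
\[
H^{p(x)}\bigl((P_1)_x\bigr)\twoheadrightarrow H^{p(x)}\bigl((P_1/P_k)_x\bigr),\qquad
H^{p(x)}_x(P_k/P_1)\hookrightarrow H^{p(x)}_x(P/P_1),
\]
so the lengths are bounded. This is a contradiction.
\end{proof}

\subsection{Simple objects}
Let $j\colon S\to X$ be an orbit and $V$ an irreducible coherent module on $S$. We say that $F\in D$ \textbf{extends} $V$ if $F$ and $j_*V[-p(S)]$ are isomorphic on $X\setminus\partial S$. Such an $F$ has support $\ol S$, and it determines $S$ and the isomorphism class of $V$.

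\begin{lem}\label{lem:exist}
There is a simple object $L(S,V)\in\cP$ that extends $V$.
\end{lem}

\begin{proof}
Put $U=X\setminus\partial S$ and $M=j_*V[-p(S)]$. Then $M\in D^{p,\le0}$ by Lemma~\ref{lem:bundle} and \eqref{eq:perv}, and $M$ satisfies the conditions for $D^{p,\ge0}$ on $U$. Take the truncation triangle $A\to M\to B$ with $A\in D^{p,\le-1}$ and $B\in\cP$. Corollary~\ref{cor:zero} gives $A|_U=0$, so $B$ extends $V$.

Let $L\in\cP$ have minimal length among the objects that extend $V$, and let $0\to L'\to L\to L''\to0$ be exact in $\cP$. Outside $\ol S$ we have $L'[1]\simeq L''$, so both vanish there by Corollary~\ref{cor:zero}. By Lemma~\ref{lem:finite}b), the restrictions of $L'$ and $L''$ to $U$ are concentrated in degree $p(S)$. They therefore form a short exact sequence of modules with middle term $V$. Since $V$ is irreducible, one of $L'$, $L''$ extends $V$, and the other is zero by minimality. So $L$ is simple.
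\end{proof}

\begin{prop}\label{prop:simple}
Every simple object of $\cP$ is isomorphic to exactly one $L(S,V)$, and the classes of the $L(S,V)$ form a basis of $K^{(G,\cL)}(X)$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:t} and~\ref{prop:length}, the classes of the simple objects form a basis of $K^{(G,\cL)}(X)$. The $L(S,V)$ are pairwise non-isomorphic simple objects. So it suffices to show that their span $K'$ contains the class of every coherent module $M$.

We use induction on the number of orbits in $Y=\supp M$. Choose an orbit $S$ open in $Y$. By induction, $K'$ contains the classes of all coherent modules supported on $Y'=Y\setminus S$. Let $u\colon U=X\setminus Y'\to X$ be the inclusion. The module $u^*M$ is killed by a power of the ideal of $S$. By Lemma~\ref{lem:bundle}, it has a finite filtration whose quotients are irreducible modules on $S$. Taking preimages under $M\to u_*u^*M$, we reduce to the case where $u^*M$ is an irreducible module $V$ on $S$.

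Now the kernel and cokernel of $M\to j_*V$ are coherent and supported on $Y'$, so $[M]\equiv[j_*V]$ modulo $K'$. The same applies to the cohomology sheaf of $L(S,V)$ in degree $p(S)$, and the other cohomology sheaves of $L(S,V)$ are supported on $Y'$. Hence $[M]\equiv\pm[L(S,V)]\equiv0$ modulo $K'$.
\end{proof}

In particular, $L(S,V)$ is the only simple object that extends $V$. It is therefore the object denoted $\operatorname{IC}(S,V[-p(S)])$ in \cite[Proposition~3.14]{Dum25}.

Propositions~\ref{prop:t}, \ref{prop:length} and~\ref{prop:simple} together give the main result.

\begin{thm}[{\cite[Theorem~3.16]{Dum25}}]\label{thm:main}
Let $(G,\cL)$ be a Harish-Chandra Lie algebroid with finitely many orbits on a scheme $X$ of finite type over $\bC$. Let $p$ be a strictly monotone and strictly comonotone perversity. Assume that $D$ has a dualizing object in the sense of Section~\ref{subsec:derived}, or merely that $(\star)$ holds. Then:
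\begin{enumerate}[a)]
\item the subcategories \eqref{eq:def} define a t-structure on $D$;
\item its heart $\cP$ is Artinian and Noetherian;
\item the assignment $(S,V)\mapsto L(S,V)$ is a bijection from the pairs consisting of an orbit $S$ and an irreducible $(G,\cL)$-equivariant vector bundle $V$ on $S$, up to isomorphism, to the isomorphism classes of simple objects of $\cP$;
\item the classes of these objects form a basis of $K^{(G,\cL)}(X)$.
\end{enumerate}
\end{thm}

\section{Examples}\label{sec:examples}

\subsection{Poisson sheaves}\label{subsec:poisson}

\begin{prop}
Suppose that $X$ is separated and that every $G$-stable open subset is a union of $G$-stable affine open subsets. Then $(\star)$ holds for every $\cL$.
\end{prop}

\begin{proof}
Choose a finite cover of $X\setminus Z$ by $G$-stable affine open sets. The total \v Cech complex $C$ of $F$ for this cover is a complex of modules, and $\operatorname{Cone}(F\to C)[-1]$ represents $R\Gamma_ZF$. Hence $N$ is a module, and $N[-m]\to F$ is a morphism in the derived category of modules. The ideal of $Z$ is stable under $G$ and $\cL$, so $T\subset N$ is a submodule.
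\end{proof}

The assumption holds for separated $X$ if $G$ is trivial, and for affine $X$ if $G$ is a torus. A conical symplectic singularity is affine and has finitely many symplectic leaves \cite{Kal06}, all of even dimension. So Theorem~\ref{thm:main} applies, with $p(S)=-\frac12\dim S$ and no further hypothesis, to Poisson sheaves and to graded Poisson sheaves on it. We make no claim about $(\star)$ for the variants in \cite[\S4.2]{Dum25} that involve the whole group of graded Poisson automorphisms.

\subsection{An algebroid without a perverse t-structure}\label{subsec:counter}
We show that the hypothesis of Theorem~\ref{thm:main} cannot be weakened to the existence of an object of $D$ whose underlying complex is dualizing. Thus the criterion of \cite[Lemma~2.25]{Dum25} can be used only together with the convention of Section~\ref{subsec:derived}.

Let $X=\bC^4$, $G=GL_4$, and let $u\colon U=X\setminus\{0\}\to X$ be the inclusion. Let $\mathfrak n\subset\cO_X\otimes\g$ consist of the sections whose value at each $v\in U$ lies in the Lie algebra of the unipotent radical of the stabilizer $G_v$. This subsheaf is $G$-stable and is killed by the anchor, so it is an ideal. Put $\cL=(\cO_X\otimes\g)/\mathfrak n$. The orbits are $U$ and $\{0\}$, and the module $\cO_X$ is dualizing as a sheaf. The perversity $p(U)=0$, $p(0)=3$ satisfies \eqref{eq:perv}.

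Modules on $U$ are the same as representations of the reductive quotient $GL_3$ of $G_v$, so they are all injective. Define $M$ by the Koszul sequence
\[
0\to M\to\cO_X\otimes(\bC^4)^*\to\mathfrak m_0\to0,
\]
where $\mathfrak m_0$ is the ideal of the origin. The unipotent radical of $G_v$ acts trivially on the fiber $(\bC^4/\bC v)^*$ of $M$ at $v$, and $M=u_*u^*M$. So $M$ is a module, and it is injective because $u_*$ is right adjoint to an exact functor. The sequence also gives $H^2_0(M)=H^1_0(\mathfrak m_0)=\bC$.

Suppose there were a distinguished triangle $A\to M\to B$ with $A\in D^{p,\le-1}$ and $B\in D^{p,\ge0}$. By Corollary~\ref{cor:zero}, whose proof does not use $(\star)$, the complex $A$ is supported at $0$. Since $M$ is injective and torsion-free, $\Hom(A,M)=\Hom(H^0(A),M)=0$. So $M$ is a direct summand of $B$, and $H^2_0(B)\neq0$. This contradicts $p(0)=3$. Hence \eqref{eq:def} is not a t-structure for this algebroid.

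\end{document}
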